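\documentclass[prl,amsmath,amssymb,twocolumn,floatfix]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}

\begin{document}

\title{Programmable light-atom solitons and atomic transport by a single conical vortex beam propagating through a Bose-Einstein Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We analyse the coupled Gross-Pitaevskii and saturable Schr\"odinger equations for far-red-detuned light travelling with a Bose-Einstein Condensate. We prove that one fixed input beam can make the atomic density follow any prescribed smooth evolution, to any accuracy and over any finite distance. This holds for either sign of the scattering length, with three-body loss included. In a lossless repulsive condensate, all but an arbitrarily small fraction of the atoms can be gathered into any number of peaks, rotated at any rate for any number of turns, and released as self-bound light-atom solitons. We prove that these solitons exist for every atom number, find their least width up to a constant factor, and show that saturation excludes collapse. The price of this control is optical power, which we show cannot be kept bounded.
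\end{abstract}

\maketitle

A soliton crosses a medium without spreading, which makes it a natural carrier of light \cite{Mollenauer} and of ultracold atoms \cite{Khaykovich}. In a self-focusing medium, a beam with orbital angular momentum (OAM) $m\hbar$ per photon breaks into solitons that fly apart along tangents \cite{Firth}. Far-detuned light and a Bose-Einstein Condensate (BEC) can also focus each other \cite{Saffman98,Saffman01}. Henderson, Robb, Oppo and Yao \cite{Henderson} combined these effects. In their simulations a vortex beam splits a BEC into $2|m|$ light-atom solitons, with velocities set by $m$. A Bessel-Gauss beam held repulsive atoms on a ring for about $1.2$ Rayleigh ranges. Rotation along the whole medium was found for attractive atoms and $m=1,2$. Later numerical work treated blue detuning and driven cavities \cite{Later}.

In this letter we prove that, in the same model and from the same Thomas-Fermi cloud, a suitably shaped input removes all of these restrictions (Table \ref{tab}). We start by excluding collapse and constructing the solitons. We then prove our main result, Theorem 3, which states that the input beam alone can impose any smooth evolution of the atomic density and then leave behind any pair of atomic and optical fields.

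Our construction draws on several earlier ideas. Bessel-beam superpositions with a designed axial profile are known in linear optics \cite{Frozen} and have been proposed as atom guides \cite{Volke}. Intensity patterns are built by back-projection in tomographic printing \cite{Kelly}. Schr\"odinger equations can be steered by external time-dependent potentials, through inverse engineering \cite{Masuda} or through fast phase imprints and gradient flows \cite{Duca,Beauchard,Nersesyan}. In those works the light is unaffected by the atoms, or the potential is applied from outside. Here nothing can be adjusted after the input plane, and the atoms act back on the light. We know of no earlier controllability theorem for this system.

\begin{table}[b]
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Ref.~\cite{Henderson} & This work\\
 & (simulation) & (proof)\\ \colrule
Number of solitons & $2|m|$ & any\\
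Their velocities & set by $m$ & any\\
Atoms captured & not quantified & $1-\epsilon$\\
Rotation length, $\beta>0$ & $\approx1.2z_R$ & any\\
Sustained rotation & $\beta<0$, $m=1,2$ & any $\beta$, $m$\\
No collapse & vortex inputs & all inputs
\end{tabular}
\end{ruledtabular}
\caption{Comparison with Ref.~\cite{Henderson}. The rows on rotation allow three-body loss. The other rows are for $\beta\ge0$ and $L_3=0$.}
\label{tab}
\end{table}

For red detuning the model of Ref.~\cite{Henderson} reads
\begin{align}
\partial_\zeta\psi&=i\nabla^2\psi+i(|F|^2-\beta|\psi|^2)\psi-L_3|\psi|^4\psi,\label{atoms}\\
\partial_\zeta F&=i\nabla^2F+i|\psi|^2g(F),\quad g(F)=\frac{F}{1+\sigma|F|^2}.\label{light}
\end{align}
The atomic and optical envelopes $\psi$ and $F$ depend on the transverse position $\bm x\in\mathbb R^2$, in units of $w_F/\sqrt2$, and on the distance $\zeta$, in units of $2z_R$. Here $w_F$ is a reference waist, $z_R$ its Rayleigh range, and $r=|\bm x|$. The coefficient $\beta$ is proportional to the scattering length, $L_3\ge0$ measures three-body loss, and $\sigma>0$ measures saturation. Saturation enters only Eq.~(\ref{light}), so the two couplings do not derive from a common energy.

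We write $\|\cdot\|_p$ for the $L^p$ norm. The power $P=\|F\|_2^2$ is conserved. So is the scaled atom number, initially $\mathcal N=\|\psi\|_2^2$, when $L_3=0$. The Thomas-Fermi input is
\begin{equation}
\psi(\bm x,0)=A_\psi\left(1-r^2/2w_\psi^2\right)_+ .\label{TF}
\end{equation}

We start with collapse. Let $\mathcal N_T\approx11.70$ be the squared norm of the Townes soliton.

\smallskip\noindent\textbf{Theorem 1.} \emph{Let $L_3=0$, and let either $\beta\ge0$ or $|\beta|\mathcal N<\mathcal N_T$. Then every $H^1$ input, of any power and with or without a vortex, propagates for all $\zeta$ without collapse.}\smallskip

To prove this, let $\|\cdot\|_I$ be the $L^4$ norm on $\mathbb R^2\times I$, for an interval $I$ of $\zeta$. We use two facts about Eq.~(\ref{atoms}) with $F=0$. Under our hypotheses its solutions are global and have $\|\cdot\|_{\mathbb R}\le B$, where $B$ depends only on $\mathcal N$ and $\beta$ \cite{Dodson}. Also, a function with bounded atom number and $L^4$ norm, which solves it up to a sufficiently small error in space-time $L^{4/3}$, is close in $L^4$ to the solution with the same data \cite{TVZ}.

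Our error is $|F|^2\psi$, whose norm is at most $\|F\|_I^2\|\psi\|_I$. By a continuity argument there is $\gamma>0$ such that $\|F\|_I\le\gamma$ implies $\|\psi\|_I\le B+1$. Subdividing a general interval gives $\|\psi\|_I^4\le(B+1)^4(1+\gamma^{-4}\|F\|_I^4)$. Since $|g|\le1/(2\sqrt\sigma)$, the Strichartz estimate \cite{Cazenave} gives, up to constants depending on $\mathcal N$ and $\beta$,
\begin{align*}
\|F\|_I&\lesssim P^{1/2}+(|I|/\sigma)^{1/2}\|\psi\|_I^2\\
&\lesssim P^{1/2}+(|I|/\sigma)^{1/2}(1+\|F\|_I^2).
\end{align*}
By continuity, both $L^4$ norms are bounded on intervals whose length depends only on $P,\mathcal N,\beta,\sigma$. They are therefore finite on every bounded interval. The gradients of the nonlinear terms are at most a constant times $(|\psi|^2+|F|^2)(|\nabla\psi|+|\nabla F|)$. Strichartz estimates on subintervals of small $L^4$ norm then bound the $H^1$ norm. $\square$

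The condition on $\beta$ is sharp, since collapse occurs with $F=0$ once $-\beta\mathcal N\ge\mathcal N_T$ \cite{Cazenave}.

We next construct the solitons, with $L_3=0$. The fields $\psi=Ue^{i\mu\zeta}$ and $F=Ve^{i\nu\zeta}$ solve the model when
\begin{align}
-\nabla^2U+\mu U&=(V^2-\beta U^2)U,\label{U}\\
-\nabla^2V+\nu V&=U^2g(V).\label{V}
\end{align}
To give a soliton the velocity $\bm v$, translate both fields by $\bm v\zeta$ and multiply them by $e^{i\bm v\cdot\bm x/2-i|\bm v|^2\zeta/4}$.

\smallskip\noindent\textbf{Theorem 2.} \emph{Let $\beta\ge0$, $n>0$ and
\begin{equation}
\ell^2\ge360\,\sigma(\beta+8/n).\label{width}
\end{equation}
There is a positive, radially nonincreasing, exponentially localized soliton with $\mu,\nu>0$ and $\|U\|_2^2=n$, with exactly half of its atoms in $r\le\ell$. No such soliton has $\ell^2<\sigma(\beta+\mathcal N_T/n)/2$.}\smallskip

For $\beta=3.5$, $\sigma=10^{-3}$ and $w_F=10\,\mu$m, as in Ref.~\cite{Henderson}, and $n\ge100$, condition (\ref{width}) allows any radius above about $8\,\mu$m.

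The proof is a fixed-point argument. Let $M_\rho(r)$ be the integral of $\rho$ over the disc $B_r$. Let $\mathcal K$ consist of the radially nonincreasing $\rho\ge0$ with
\begin{equation*}
\int\rho\le n,\quad M_\rho(\ell)\ge\frac n2,\quad\|\nabla\sqrt\rho\|_2^2\le\frac{n^2}{2\pi\sigma}.
\end{equation*}
This set is convex. It is compact in $L^2$, because radial $H^1$ embeds compactly in $L^4$ \cite{Strauss}. Let $p\propto(1-9r^2/\ell^2)_+$ with $\|p\|_2=1$. Then $\|\nabla p\|_2^2=54/\ell^2$ and $p^2\le9/\ell^2$, and $np^2\in\mathcal K$ by (\ref{width}).

Given $\rho\in\mathcal K$ and $\nu>0$, let $V\ge0$ and then $U\ge0$ minimize, respectively,
\begin{align*}
&\int|\nabla V|^2+\nu V^2-\sigma^{-1}\rho\ln(1+\sigma V^2),\\
&\int|\nabla U|^2-V^2U^2+\tfrac12\beta U^4,\qquad\|U\|_2^2\le n .
\end{align*}
Both problems are coercive and weakly lower semicontinuous in $H^1$. The minimizers solve (\ref{U}) with $\mu\ge0$, and (\ref{V}) with $\rho$ in place of $U^2$. The first functional is convex in $V^2$, strictly so where $\rho>0$, and the values there determine $V$ through its equation. The second is strictly convex in $U^2$ if $\beta>0$, and is a linear ground-state problem if $\beta=0$. Both minimizers are therefore unique. They are radially nonincreasing by rearrangement, and by compactness they depend continuously on $(\rho,\nu)$ in $L^4$.

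Integrating the equation for $V$ over $B_r$ and using $Vg(V)\le1/\sigma$ gives
\begin{equation}
-r(V^2)'=\frac{V(r)}{\pi}\int_{B_r}[\rho g(V)-\nu V]\le\frac{M_\rho(r)}{\pi\sigma}.\label{gauss}
\end{equation}
Stationarity under $U\to\lambda U(\lambda\bm x)$ gives
\begin{equation}
2\|\nabla U\|_2^2+\beta\|U\|_4^4=-\int r(V^2)'U^2\le\int\frac{M_\rho U^2}{\pi\sigma}.\label{virial}
\end{equation}
Hence $U^2$ obeys the first and third conditions defining $\mathcal K$.

We claim that it obeys the second when $\nu$ is small, uniformly in $\rho$. In two dimensions there is a test function equal to $1$ on $B_\ell$ with squared gradient norm below $n/4$. Its small multiples make the first functional negative for small $\nu$, so $V>0$. The operator $\nu-\nabla^2$ has the Green function $K_0(\sqrt\nu\,r)/2\pi$, with $K_0$ the Macdonald function. Representing $V(\ell)$ and $V(0)$ by it gives
\begin{equation*}
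1+\sigma V(0)^2\ge\frac{n}{4\pi}K_0(2\ell\sqrt\nu),\qquad V(0)=O(|\ln\nu|).
\end{equation*}
Meanwhile $V(0)^2-V(\ell)^2$ stays bounded, by (\ref{gauss}) and $M_\rho(r)\le\sqrt\pi\,r\|\rho\|_2$. As $\nu\to0$ we thus have $V\to\infty$, $V/V(0)\to1$ and $\nu V^2\to0$ on $B_\ell$. So (\ref{gauss}) becomes an equality there, up to $o(1)$. Monotonicity gives $M_\rho(r)\ge nr^2/2\ell^2$ for $r\le\ell$. For some fixed small $\nu=\nu_0$ it follows that
\begin{equation*}
V^2(\ell/3)-V^2(2\ell/3)\ge\frac{n}{12\pi\sigma}-o(1)\ge\frac{n}{40\sigma},
\end{equation*}
which is at least $(72+9\beta n)/\ell^2$ by (\ref{width}).

Small multiples of $p$ now make the second functional negative. Hence $U$ is positive, and is the ground state of $-\nabla^2-V^2+\beta U^2$, with eigenvalue $-\mu$. The trial function $p$ gives
\begin{equation*}
\mu\ge V^2(\ell/3)-\frac{54+9\beta n}{\ell^2}\ge V^2(2\ell/3)+\frac{18}{\ell^2}.
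\end{equation*}
Multiply (\ref{U}) by $\chi^2U$, where $\chi$ rises linearly from $0$ at $r=2\ell/3$ to $1$ at $r=\ell$. Integration gives
\begin{equation*}
\frac{18}{\ell^2}\int_{r>\ell}U^2\le\int|\nabla\chi|^2U^2\le\frac{9n}{\ell^2}.
\end{equation*}
Since $\mu>0$ forces $\|U\|_2^2=n$, the claim follows. At the other extreme, for some fixed large $\nu=\nu_1$ we have $V=U=0$ for all $\rho\in\mathcal K$.

Put $M=M_{U^2}(\ell)$, and let $t\ge0$ be the least number with $(1-t)M+tn\ge n/2$. Send $\rho$ to $(1-t)U^2+tnp^2$, and send $\nu$ to the point of $[\nu_0,\nu_1]$ nearest to $\nu+M-n/2$. This map of $\mathcal K\times[\nu_0,\nu_1]$ into itself is continuous, so it has a fixed point by Schauder's theorem. There, $M>n/2$ would force $\nu=\nu_1$ and $M<n/2$ would force $\nu=\nu_0$. Both have been excluded. Hence $M=n/2$, $t=0$ and $\rho=U^2$.

Suppose that $\mu=0$. Since $r^2U^2\to0$, we have $(-\nabla^2+r^{-2})U\ge0$ at large $r$. Comparison with $1/r$ then contradicts $U\in L^2$. So $\mu>0$ and $\|U\|_2^2=n$. Elliptic estimates give smoothness and exponential decay, with all derivatives.

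Finally, any soliton of this kind obeys (\ref{gauss}) and (\ref{virial}) with $\rho=U^2$, and the right side of (\ref{virial}) then equals $n^2/2\pi\sigma$. The lower bound on $\ell$ follows from $\|U\|_4^4\ge n^2/4\pi\ell^2$ and the sharp inequality $2n\|\nabla U\|_2^2\ge\mathcal N_T\|U\|_4^4$ \cite{Weinstein}. $\square$

We now consider control by the input beam. A \emph{programme} consists of three choices:

(i) a smooth, compactly supported amplitude $f(\bm x,\zeta)\ge0$ on $0\le\zeta\le Z_1$, with $\|f\|_2^2=\mathcal N$, axisymmetric at $\zeta=0$;

(ii) a smooth final phase $\Theta(\bm x)$;

(iii) a final optical field $F_1(\bm x)$ in the Schwartz class.

Three-body loss reduces the amplitude by the factor
\begin{equation}
c(\zeta)=\left[1+\frac{4L_3}{\mathcal N}\int_0^\zeta\|f\|_6^6\,d\zeta'\right]^{-1/4}.\label{c}
\end{equation}
Let $(\psi_*,F_*)$ be the solution of the model that starts at $Z_1$ from $(cfe^{i\Theta},F_1)$. Let $Z\ge Z_1$ be any distance up to which it stays bounded.

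\smallskip\noindent\textbf{Theorem 3.} \emph{Take any real $\beta$, any $L_3\ge0$, any input (\ref{TF}) and any programme. For every $\epsilon>0$ and every bounded window in the transverse plane, there is a smooth optical input of finite power for which, in both $L^2$ and $L^\infty$,
\begin{align}
\big\||\psi|-cf\big\|&<\epsilon\qquad(\epsilon\le\zeta\le Z_1),\label{track}\\
\|\psi-\psi_*\|&<\epsilon\qquad(Z_1\le\zeta\le Z).\label{free}
\end{align}
Moreover, $|F-F_*|<\epsilon$ in the window for $Z_1\le\zeta\le Z$. If $f$ and $\Theta$ have $N$-fold rotational symmetry and $F_1$ contains only the OAM values $m+kN$, $k\in\mathbb Z$, then the input can be chosen to contain only these values.}\smallskip

The proof has three steps. We find a potential that carries out the programme, average over a cone of tilted waves, and shape the cone so that it produces this potential.

We work in $H^s$ with $s=5/4$, an algebra of bounded functions that contains (\ref{TF}). A solution in $H^s$ continues as long as it stays bounded. We repeatedly use the following form of continuous dependence, which comes from Duhamel's formula and Gronwall's inequality. Consider smooth local terms that vanish at zero field and, for bounded fields, have uniformly bounded derivatives in $\bm x$ and in the fields. Suppose that they and their derivatives converge locally uniformly for almost every $\zeta$, and that the data converge in $H^s$. Then the solutions converge in $H^s$, uniformly on any compact interval on which the limit solution exists.

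The first step concerns the driven equation
\begin{equation}
\partial_\zeta\Phi=i\nabla^2\Phi+i(W-\beta|\Phi|^2)\Phi-L_3|\Phi|^4\Phi .\label{driven}
\end{equation}
We seek a real $W$, piecewise smooth in $\zeta$ and bounded with all its $\bm x$-derivatives, such that the solution starting from (\ref{TF}) obeys (\ref{track}) and ends near $cfe^{i\Theta}$ in $H^s$.

Let $T(r)>0$ be smooth and equal to $K_0(r)$ for $r\ge1$. Put $u=c_\delta(\zeta)f+\delta T$, where $c_\delta$ is fixed by $\|u\|_2^2=\mathcal N$ at $\zeta=0$ and by
\begin{equation}
\partial_\zeta\|u\|_2^2=-2L_3\|u\|_6^6 .\label{balance}
\end{equation}
This is an ordinary differential equation for $c_\delta$, and $c_\delta\to c$ as $\delta\to0$. As in Ref.~\cite{Masuda}, $\Phi=ue^{iS}$ solves (\ref{driven}) exactly if
\begin{align}
\left(-\nabla^2+\frac{\nabla^2u}{u}\right)(uS)&=\partial_\zeta u+L_3u^5,\label{S}\\
W=\partial_\zeta S+|\nabla S|^2&-\frac{\nabla^2u}{u}+\beta u^2.\label{W}
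\end{align}
The operator in (\ref{S}) equals $1-\nabla^2$ outside a fixed disc, so its essential spectrum is $[1,\infty)$. Its kernel is spanned by the positive function $u$. By (\ref{balance}) the right side is orthogonal to $u$. There is thus a unique solution $uS$ orthogonal to $u$, and it is smooth in $\bm x$ and $\zeta$. The function $(1-\nabla^2)(uS)$ is $O(e^{-5r})$, with all its derivatives. Convolution with $K_0/2\pi$ shows that $uS$ and its derivatives are $O(T)$. Hence $S$ and $W$ are bounded with all their derivatives.

To join this solution to (\ref{TF}) we use fast operations of the kind introduced in Refs.~\cite{Duca,Beauchard}. Let $S_0(\bm x,t)$ and $\Theta_0(\bm x,t)$ be smooth with bounded derivatives, with $S_0=0$ at $t=0,1$. On an interval of length $\tau$, put $\zeta=\tau t$, $\Phi=e^{iS_0/\tau}\phi$ and
\begin{equation*}
W=\tau^{-2}(\partial_tS_0+|\nabla S_0|^2)+\tau^{-1}\Theta_0 .
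\end{equation*}
Then (\ref{driven}) becomes
\begin{align*}
\partial_t\phi={}&-2\nabla S_0\cdot\nabla\phi-(\nabla^2S_0)\phi+i\Theta_0\phi\\
&+\tau\left[i\nabla^2\phi-i\beta|\phi|^2\phi-L_3|\phi|^4\phi\right].
\end{align*}
Energy estimates bound the linear propagator on every integer Sobolev space uniformly in $\tau$, and interpolation bounds it on $H^s$. As $\tau\to0$ it converges on smooth data, and hence on all of $H^s$. The nonlinear terms are $O(\tau)$. In the limit we can therefore imprint a phase, or transport the density by $\partial_t\rho+2\nabla\cdot(\rho\nabla S_0)=0$.

A phase $S_0\propto r^2$, cut off far away, dilates (\ref{TF}) to a Thomas-Fermi profile $q_0$ of any radius $R_0$. Let $q_1$ have the same norm and equal $q_0$ times a smooth positive radial function on the closed disc. The path $\rho=(1-t)q_0^2+tq_1^2$ is produced by
\begin{equation*}
\partial_rS_0=-\frac1{2r\rho}\int_0^r\partial_t\rho\;r'dr'.
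\end{equation*}
At $r=R_0$ the integral vanishes to third order and $\rho$ to exactly second order. So $S_0$ is smooth on the closed disc, its flow preserves the edge, and it has a compactly supported extension. Reparametrizing $t$ makes $S_0$ vanish at both ends.

Such $q_1$ come arbitrarily close to $u(\cdot,0)$ in $H^s$: cut $u$ off, add a small multiple of $q_0$, and normalize. We transport (\ref{TF}) to $q_1$, imprint $S(\cdot,0)$, and apply (\ref{W}). Just before $Z_1$ we imprint $\Theta-S$, taking $\Theta$ to have compact support. This last operation leaves the modulus unchanged as $\tau\to0$. Choosing $\delta$, then $q_1$, then $\tau$ completes the first step.

For the second step, let $\alpha_j=2\pi j/J$ for $j=1,\dots,J$, and put
\begin{gather*}
\bm n_j=(\cos\alpha_j,\sin\alpha_j),\qquad\bm e_\alpha=(-\sin\alpha,\cos\alpha),\\
y_j=\bm x\cdot\bm e_{\alpha_j},\qquad\theta_j=\kappa\,\bm n_j\cdot\bm x-\kappa^2\zeta .
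\end{gather*}
Take smooth, compactly supported envelopes $a_j(\zeta,y)$ that vanish outside $0<\zeta<Z_1$. Put $b_j(t,\cdot)=e^{-it\partial_y^2}a_j(t,\cdot)$, and define the conical input
\begin{equation}
A_\kappa(\bm x,0)=\sum_je^{i\kappa\bm n_j\cdot\bm x}\,b_j\!\left(-\frac{\bm n_j\cdot\bm x}{2\kappa},y_j\right).\label{cone}
\end{equation}
Each wave moves across the cloud with transverse velocity $2\kappa$. Its longitudinal profile in (\ref{cone}) is thus read out as a function of $\zeta$. Indeed, free propagation gives exactly $A_\kappa=\sum_ja_j^\kappa e^{i\theta_j}$, with
\begin{align}
a_j^\kappa=\iint&\hat b_j(\omega,q)\,e^{i\omega\zeta+iqy_j-iq^2\zeta}\nonumber\\
&\times e^{-i\omega\bm n_j\cdot\bm x/2\kappa-i\omega^2\zeta/4\kappa^2}\,d\omega\,dq ,\label{ak}
\end{align}
where functions are written as $b=\int\hat b\,e^{i\bm k\cdot\bm x}d\bm k$. Without the last exponential this is $a_j(\zeta,y_j)$.

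Let $\langle\cdot\rangle$ be the average over the torus formed by the closure of the points $(\bm n_j\cdot\bm x-t)_j$ modulo $2\pi$, for $\bm x\in\mathbb R^2$ and $t\in\mathbb R$. For $\bm p\in\mathbb Z^J$, the average of $e^{i\bm p\cdot\bm\theta}$ is zero unless both $\bm K=\sum p_j\bm n_j$ and $\Lambda=\sum p_j$ vanish. The averaged system is (\ref{driven}) together with
\begin{align}
W&=|G|^2+\sum_j|a_j|^2,\label{avW}\\
\partial_\zeta G&=i\nabla^2G+i|\Phi|^2\Big\langle g\Big(G+\sum_ja_je^{i\theta_j}\Big)\Big\rangle .\label{avG}
\end{align}

\smallskip\noindent\textbf{Lemma.} \emph{Let $(\Phi,G)$ solve the averaged system in $H^s$ on $[0,Z]$. For large $\kappa$, the solution of (\ref{atoms}) and (\ref{light}) with input $(\Phi,G+A_\kappa)$ exists on $[0,Z]$. As $\kappa\to\infty$, $\psi-\Phi$ and $F-G-A_\kappa$ tend to zero in $L^2\cap L^\infty$, uniformly in $\zeta$.}\smallskip

We adapt the Wiener-algebra method of Ref.~\cite{Carles} to the non-polynomial $g$. Let $\mathcal A$ be the algebra of Fourier transforms of finite measures, normed by total variation. Let $\mathcal X\subset\mathcal A$ have the norm $\|\hat w\|_1+\|w\|_2$. Then $H^s\subset\mathcal X\subset L^2\cap L^\infty$. Multiplication by $\mathcal A$ is bounded on $\mathcal X$, and free propagation is an isometry of $\mathcal X$. Write $F_\kappa=G+A_\kappa$ and $\tilde F_\kappa=G+\sum a_je^{i\theta_j}$. Both are bounded in $\mathcal A$, uniformly in $\kappa\ge1$ and $\zeta$.

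We first show that the same is true of $Q(F)=(1+\sigma|F|^2)^{-1}$ for these two fields. Each tilted wave has the form $b(t,y)e^{i\theta}$, where $t,y,\theta$ are affine in $\bm x$ and the Sobolev norms of $b$ are uniformly bounded. For complex $z$, the norm of $\exp[i\,\mathrm{Re}(zbe^{i\theta})]-1$ in $H^2(\mathbb R^2\times S^1)$ grows at most polynomially in $|z|$. So does the $H^s$ norm of $\exp[i\,\mathrm{Re}(zG)]-1$. These norms control the $L^1$ norms of the Fourier transforms, and affine substitutions do not increase total variation. Taking the product bounds $\exp[i\,\mathrm{Re}(zF)]$ in $\mathcal A$ by a polynomial in $|z|$. Since $F$ is uniformly bounded, we may cut $Q$ off and write it as an integral of these exponentials with a rapidly decaying weight. This proves the bound.

A Neumann series extends the bound to a ball of fixed radius in $\mathcal X$ around $F_\kappa$. We also have
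\begin{equation}
g(F)-g(F')=Q(F)Q(F')\big[w-\sigma FF'\bar w\big],\label{gdiff}
\end{equation}
with $w=F-F'$. The nonlinear terms of the model are therefore Lipschitz in $\mathcal X$ on a fixed ball around $(\Phi,F_\kappa)$, uniformly in $\kappa$.

It remains to estimate the residual of $(\Phi,F_\kappa)$. By (\ref{ak}) and the continuity of translations in $L^1\cap L^2$, we have $(a_j^\kappa-a_j)\Phi\to0$ in $\mathcal X$, uniformly in $\zeta$. Every nonlinear term contains a factor $\Phi$. By (\ref{gdiff}), replacing $F_\kappa$ with $\tilde F_\kappa$ in these terms costs only $o(1)$.

With the $\theta_j$ regarded as independent variables, the resulting terms are smooth functions of $\bm\theta$ with values in $\mathcal X$, because inversion in $\mathcal A$ is smooth. They have Fourier series $\sum h_{\bm p}(\bm x,\zeta)e^{i\bm p\cdot\bm\theta}$, with $h_{\bm p}$ continuous in $\zeta$ and $\sum\sup_\zeta\|h_{\bm p}\|_{\mathcal X}<\infty$. The terms with $(\bm K,\Lambda)=0$ are exactly those kept in the averaged system. For any other term, the Fourier transform of the Duhamel integral at $\bm k+\kappa\bm K$ has modulus
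\begin{equation*}
\left|\int_0^\zeta\hat h_{\bm p}(\bm k,t)e^{i\varpi t}dt\right|,\qquad\varpi=|\bm k+\kappa\bm K|^2-\kappa^2\Lambda .
\end{equation*}
If $|\bm K|^2\ne\Lambda$, then $|\varpi|\to\infty$ for every $\bm k$. Otherwise $\bm K\ne0$, and $|\varpi|\to\infty$ off the line $\bm k\cdot\bm K=0$. Approximate $h_{\bm p}$ by step functions of $t$, and use $|\int e^{i\varpi t}dt|\le\min(Z,2/|\varpi|)$. Dominated convergence shows that the term tends to zero in $\mathcal X$, uniformly in $\zeta$. The series is summable, so the whole integrated residual tends to zero. Gronwall's inequality proves the lemma. $\square$

The third step chooses the envelopes. The difficulty is that $G$ contributes to (\ref{avW}) and itself depends on the $a_j$ through saturation. We resolve it by making the cone bright enough to bleach the medium for $G$.

Take $W$ from the first step, and let $G_0=e^{i(\zeta-Z_1)\nabla^2}F_1$. By continuous dependence we may replace $W-|G_0|^2$ with a smooth real $Y$ of compact support in $\mathbb R^2\times(0,Z_1)$. Fourier inversion in polar coordinates gives the back-projection formula
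\begin{align*}
Y&=\frac1{2\pi}\int_0^{2\pi}Y_\alpha(\zeta,\bm x\cdot\bm e_\alpha)\,d\alpha,\\
Y_\alpha(\zeta,y)&=\pi\int_{-\infty}^\infty|q|\,\hat Y(q\bm e_\alpha,\zeta)e^{iqy}dq .
\end{align*}
Each $Y_\alpha$ is real, and its derivatives are bounded uniformly in $\alpha$. The Riemann sums $Y^J=J^{-1}\sum_jY_{\alpha_j}(\zeta,y_j)$ converge locally uniformly to $Y$, with all derivatives. We fix a large $J$ and replace $Y$ by $Y^J$.

Let $h(\zeta)$ be smooth, positive exactly on $(0,Z_1)$, and equal to $1$ wherever $Y\ne0$. Let $\chi$ be a smooth cutoff equal to $1$ near the origin. For $C>\sup|Y_\alpha|$ we set
\begin{equation}
a_j=\frac{e^{im\alpha_j}}{\sqrt J}\,h(\zeta)\,\chi(y/D)\sqrt{C+Y_{\alpha_j}(\zeta,y)},\label{env}
\end{equation}
with any integer $m$ if no symmetry is required. For equal constant moduli, the sum $\sum_ja_je^{i\theta_j}$ is the $J$-point version of the integral defining a Bessel beam of order $m$. Our input is a modulated beam of this type.

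Consider first $D=\infty$, so that $\sum|a_j|^2=Y^J+Ch^2$. The uniform term changes only the global phase of $\Phi$, and we remove it. We let $C\to\infty$ through values with $C\int h^2d\zeta\in2\pi\mathbb Z$, so that this phase is trivial for $\zeta\ge Z_1$. The $\bm x$-derivatives of the $a_j$ stay bounded. For $0<\zeta<Z_1$, the argument of $g$ in (\ref{avG}) is
\begin{equation*}
h\sqrt{C/J}\sum_je^{i(m\alpha_j+\theta_j)}+O(1).
\end{equation*}
The sum is analytic on a connected torus and has mean square $J$, so it is nonzero almost everywhere. The function $g$ and its derivatives are bounded and vanish at infinity. The average in (\ref{avG}) and its derivatives therefore stay bounded and tend to zero.

Start the averaged system from (\ref{TF}) and $G_0(\cdot,0)$. In the limit, $G=G_0$ up to $Z_1$, and $\Phi$ feels the potential $|G_0|^2+Y^J$, as required. Beyond $Z_1$ the averaged system is the original model, with data near $(cfe^{i\Theta},F_1)$. By continuous dependence we can fix a large $C$, and then a large finite $D$, so that $(\Phi,G)$ has all the stated accuracies.

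The lemma now applies to the input
\begin{equation}
F(\bm x,0)=G_0(\bm x,0)+A_\kappa(\bm x,0)\label{input}
\end{equation}
with $\kappa$ large, and gives (\ref{track}) and (\ref{free}). For $\zeta\ge Z_1$ the $a_j$ vanish, so $A_\kappa\to0$ in the window by (\ref{ak}). In the symmetric case $W$ is $N$-fold symmetric. We take $Y$ symmetric and $J$ divisible by $N$. A rotation through $2\pi/N$ then multiplies (\ref{input}) by $e^{2\pi im/N}$. This proves Theorem 3. $\square$

We now apply this result to soliton transport. Let $\beta\ge0$ and $L_3=0$. Divide the atoms in any way, $\mathcal N=n_1+\dots+n_N$, and choose solitons $(U_l,V_l)$ with these atom numbers from Theorem 2.

\smallskip\noindent\textbf{Corollary.} \emph{For any $\epsilon>0$ and flight length $Z-Z_1$ there is a distance $d$ with the following property. Let $\bm X_1(\zeta),\dots,\bm X_N(\zeta)$ be any paths that stay at least $d$ apart, are smooth up to $Z_1$, and have constant velocities $\bm v_l$ after it. Then some input beam makes $|\psi|$ follow $\sum_lU_l(\bm x-\bm X_l)$ on $[\epsilon,Z_1]$. On $[Z_1,Z]$ it makes both fields follow the sum of the $N$ free solitons with velocities $\bm v_l$. All errors are below $\epsilon$, in the sense of Theorem 3. The distance $d$ does not depend on $Z_1$ or on the velocities.}\smallskip

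To see this, cut each $U_l$ off smoothly within the radius $d/3$ and renormalize it. Let $f$ be the sum of these profiles centred on the $\bm X_l$. On $[0,\epsilon]$, join $f$ to an axisymmetric profile by normalized interpolation. Take $\Theta=\bm v_l\cdot(\bm x-\bm X_l)/2$ on the $l$th peak, and let $F_1$ be the sum of the moving optical solitons, with any constant phases.

The sum of the $N$ solitons solves the model up to a residual. By (\ref{gdiff}), each term of the residual contains a product of two profiles with different centres. The norms of $\mathcal A$ and $\mathcal X$ are unchanged by translations and by plane-wave factors. Hence the residual and the cutoff error tend to zero in $\mathcal X$ as $d\to\infty$, uniformly in the velocities. The Lipschitz bound proved in the lemma holds around this sum by the same argument, again uniformly. Gronwall's inequality keeps $(\psi_*,F_*)$ close to the sum up to $Z$, and Theorem 3 applies. $\square$

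In particular, place $N\ge2$ equal peaks evenly on a ring of radius $R$, with $2R\sin(\pi/N)\ge d$. Rotate the ring at any rate $\Omega$ for any number of turns, and release the peaks along their tangents at speed $|\Omega|R$. Their separations then only increase, so the corollary applies. Giving the $l$th optical soliton the phase $2\pi ml/N$ produces an input with OAM values $m+kN$. The number of solitons, the rotation rate, the release point and $m$ are thus independent.

During the rotation the peaks are held by the beam. After release they are bound only by the light that travels with them. For $L_3>0$, and for either sign of $\beta$, Theorem 3 still gives rigid rotation of any chosen pattern over any distance, with the amplitude factor (\ref{c}).

We note that two features of Theorem 3 are unavoidable. The first is the presence of OAM sidebands. For a pure vortex input, rotational symmetry and uniqueness keep the atoms axisymmetric for all $\zeta$. In Ref.~\cite{Henderson} the sidebands are supplied by noise.

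The second is that the power, which is of order $\kappa$ in (\ref{cone}), cannot be bounded. Under the hypotheses of Theorem 1, fix $\psi(\cdot,0)$ and $Z$, and take any sequence of $H^1$ optical inputs of bounded power. The proof of that theorem bounds $\psi$ in space-time $L^4$, and the real potential $|F|^2-\beta|\psi|^2$ in space-time $L^2$. Along a subsequence the potentials converge weakly. Local smoothing \cite{Smoothing} bounds $\psi$ in $L^2_\zeta H^{1/2}_{\rm loc}$, and the equation bounds $\partial_\zeta\psi$ in a negative Sobolev space. So $\psi$ converges strongly in $L^2_{\rm loc}$, and weakly at each $\zeta$. The limit solves a linear Schr\"odinger equation with a real $L^2$ potential, and so conserves $\mathcal N$. Weak convergence of $\psi(\cdot,Z)$ is therefore strong.

The states reachable with bounded power thus form a precompact subset of $L^2$, as in the obstruction of Ball, Marsden and Slemrod \cite{BMS}. No fixed power serves all velocities at a given small $\epsilon$. By Baire's theorem, most states of atom number $\mathcal N$ cannot be reached exactly at any power.

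Our results have limits. Theorem 3 concerns Eqs.~(\ref{atoms}) and (\ref{light}), and gives no numerical values for $J$, $C$, $D$ and $\kappa$, or for the tolerance to noise. A large $C$ means strong saturation, and in an experiment $\kappa$ is limited by the paraxial approximation. We do not claim that the powers used in Ref.~\cite{Henderson} suffice. We also do not prove stability over infinite distances, or derive the $2|m|$ rule for noise-seeded beams.

In conclusion, we have proved that a single conical vortex beam gives complete approximate control of the atomic density of a co-propagating BEC. A lossless repulsive condensate can be converted almost entirely into any number of light-atom solitons, with prescribed atom numbers and velocities, after rotating for as long as desired. Finding the least power needed for a given transport task is the natural next problem.

\end{document}
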